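\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The quasilinear H\'enon equation]{The sharp Liouville theorem for the\\ quasilinear H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<m<N$, $\al>-m$ and $p>0$. We prove that the equation
$$
-\De_m u=|x|^\al u^p \quad\hbox{in }\R^N
$$
has a positive solution if and only if
$$
p\ge \frac{m(N+\al)}{N-m}-1.
$$
No symmetry, stability or condition at infinity is assumed. This extends the optimal Liouville theorem for the H\'enon equation from $m=2$ to every $m$, and confirms an expectation of Birindelli and Demengel. We also treat Caffarelli--Kohn--Nirenberg operators, nonradial weights and nonlinearities which are not powers. The main tool is a monotonicity formula for the stress evaluated at the minimum points of $u$ on segments.
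\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Gidas and Spruck \cite{GS}, the equation $-\De u=u^p$ has no positive solution in $\R^N$, $N\ge3$, when $1<p<\frac{N+2}{N-2}$. This theorem has been extended, with optimal exponents, in two directions which concern us here.

The first one consists in adding a weight. For the H\'enon equation
\begin{equation}\label{henon}
-\De u=|x|^\al u^p\quad\hbox{in }\R^N,\qquad \al>-2,
\end{equation}
nonexistence in the range $1<p<\frac{N+2\al+2}{N-2}$ was conjectured in \cite{PS} and proved by Garc\'{\i}a-Meli\'an \cite{GM} and by Guo and Wan \cite{GW}; see also \cite{V,DQ}. There has been much progress recently. The H\'enon--Lane--Emden system is treated in its whole subcritical range in the preprint \cite{OAI}. Fractional, polyharmonic and parabolic versions are given in \cite{MW,LLZ,Le,GWY}, and more general coefficients and nonlinearities in \cite{HLZ}. In all these results the operator is linear.

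The second direction consists in replacing the Laplacian by the $m$-Laplacian $\De_m u=\dv(|\nabla u|^{m-2}\nabla u)$, where $1<m<N$. Serrin and Zou \cite{SZ} showed that $-\De_m u=u^p$ has no positive entire solution if $m-1<p<\frac{mN}{N-m}-1$.

Much less is known when both features are present, that is, for
\begin{equation}\label{problem}
-\De_m u=|x|^\al u^p\quad\hbox{in }\R^N,\qquad \al>-m.
\end{equation}
The critical exponent of this problem is
$$
p_S=\frac{m(N+\al)}{N-m}-1 .
$$
Positive supersolutions do not exist in the smaller range $m-1<p\le\frac{(N+\al)(m-1)}{N-m}$ (see \cite{MP,BD}), and there are Liouville theorems for stable solutions (see for instance \cite{F}). Birindelli and Demengel excluded \emph{radial} solutions for $\al\ge0$ and $m-1<p<p_S$. In the introduction of the 2001 preprint version of \cite{BD} they expressed the expectation that the symmetry assumption can be removed. We record it as follows.

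\medskip
\begin{quotation}
{\bf Conjecture}. If $\al\ge 0$ and $m-1<p<p_S$, then \eqref{problem} has no positive solution, radial or not.
\end{quotation}
\medskip

To our knowledge this has remained open for $m\ne2$ and $\al>0$. The proofs for $m=2$ use either reflections in spheres or the Newtonian representation of the solution, and neither is available for $\De_m$. Moreover, when $\frac{mN}{N-m}-1\le p<p_S$ the unweighted equation has bounded positive solutions, so that the usual blow-up argument gives no pointwise bounds away from the origin. Let us also mention that nonradial solutions do occur at $p=p_S$ for some $\al>0$ (see \cite{DDGL}).

\medskip

We now state our results. Let $\Om$ be either $\R^N$ or a ball $B_R$ centered at the origin. A \emph{positive solution in $\Om$} is a function $u\in W^{1,m}_{\rm loc}(\Om\setminus\{0\})\cap L^\infty_{\rm loc}(\Om)$ which is positive almost everywhere and solves the equation weakly in $\Om\setminus\{0\}$. The first theorem proves the conjecture and determines all the exponents for which \eqref{problem} is solvable.

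\begin{theorem}\label{th-main}
Let $1<m<N$, $\al>-m$ and $p>0$. Then \eqref{problem} has a positive solution if and only if $p\ge p_S$.
\end{theorem}

The nonexistence part holds for the more general equation
\begin{equation}\label{general}
-\dv\big(|x|^\nu|\nabla u|^{m-2}\nabla u\big)=|x|^\nu K(x)g(u).
\end{equation}
Here $N\ge2$ and $\nu\in\R$. We put $n=N+\nu$ and $G(s)=\int_0^s g$, and we make the following assumptions.

\begin{itemize}
\item[(H1)] $1<m<n$, $\al>-m$ and $0<p+1<\dfrac{m(n+\al)}{n-m}$.

\smallskip
\item[(H2)] $K\not\equiv0$ is positively homogeneous of degree $\al$, and $K=K_0K_1$, where $K_0$ is positive and locally Lipschitz in $\R^N\setminus\{0\}$ and $K_1$ is nonnegative and convex in $\R^N$.

\smallskip
\item[(H3)] $g$ is continuous in $[0,\infty)$ and, for some $\theta>0$,
$$
0<\theta G(s)\le s g(s)\le (p+1)G(s)\quad\hbox{for all } s>0.
$$
\end{itemize}

\begin{theorem}\label{th-general}
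Under {\rm (H1)--(H3)}, equation \eqref{general} has no positive solution in $\R^N$.
\end{theorem}

Condition (H2) allows $K(x)=|x|^\al h(x/|x|)$ with any positive Lipschitz function $h$. It also allows weights which vanish on large sets, such as $|x_1|^\al$ or $(x_1^+)^\al$ with $\al\ge1$. Hence both Liouville theorems of \cite{GM} (Theorems 1 and 3 there) are contained in the case $m=2$, $\nu=0$. Condition (H3) requires no monotonicity of $g(s)$ or of $g(s)/s^p$. The bound on $p$ in (H1) is optimal for all admissible $m$, $\nu$ and $\al$.

Theorem \ref{th-general} follows from a local estimate, in which the energy of a solution is controlled by its infimum.

\begin{theorem}\label{th-energy}
Assume {\rm (H1)--(H3)}. Let $u$ be a positive solution of \eqref{general} in $B_{4R}$ and let $\mu=\operatorname{ess\,inf}_{B_{3R}}u$. Then $\mu>0$ and
$$
\int_{B_R}|x|^\nu\big(|\nabla u|^m+K G(u)\big)\le CR^{n-m}\mu^m,
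\qquad G(\mu)\le CR^{-m-\al}\mu^m ,
$$
where $C$ depends only on $N,m,\nu,\al,p,\theta,K_0$ and $K_1$.
\end{theorem}

Let us describe the proof and the origin of its ingredients. In the subcritical range, the Pohozaev identity bounds the energy in a ball by the radial component of the stress-energy tensor in a surrounding shell. We show that this component is bounded \emph{from above} by an arbitrarily small multiple of the energy, plus a constant. This plan comes from \cite{OAI}. So does the idea of using short segments whose directions lie in a small cap around the radial one, and of discarding exceptional directions by polar integration.

The central step of \cite{OAI} is an inequality for the Newton kernel on pairs of intervals, which has no meaning for a quasilinear equation. We replace it by a local monotonicity formula (Theorem \ref{th-monot} below), which is the new point of this paper. Roughly speaking, if the stress in a direction $e$ is evaluated at a minimum point of $u$ on the segment $[x-re,x+re]$, then its integral in $x$ is nondecreasing in $r$. For most directions $u$ is not large at that minimum point, and this gives the required bound. The formula was suggested by Brock's continuous Steiner symmetrization \cite{Br}, a localized form of which has recently been applied to the critical $m$-Laplace equation in \cite{Y}. Our proof is direct and uses no result from \cite{OAI,Br,Y}.

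Section 2 collects the regularity theory, the integral identities and some elementary bounds. In Section 3 we obtain the monotonicity formula and deduce the three theorems from it.

\section{Preliminaries}

We assume (H1)--(H3) from now on, except in the construction of solutions at the end of the paper. Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on the data listed in Theorem \ref{th-energy}. We write
$$
V=|\nabla u|^{m-2}\nabla u,\qquad L(\xi)=\frac{|\xi|^m}{m},\qquad L^*(z)=\frac{m-1}{m}|z|^{\frac m{m-1}},
$$
so that
\begin{equation}\label{legendre}
L(\xi)+L^*(z)\ge z\cdot\xi,\qquad L(\nabla u)+L^*(V)=V\cdot\nabla u,\qquad (\nabla L^*)(V)=\nabla u .
\end{equation}
For a unit vector $e$ we put $u_e=\nabla u\cdot e$ and
$$
S_e=(V\cdot e)\,u_e-L(\nabla u),\qquad T_e=S_e+KG(u).
$$
The symbol $T_\omega$ stands for $T_e$ with $e=\omega:=x/|x|$. Finally,
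$$
H=|\nabla u|^m+KG(u),\qquad E(\rho)=\int_{B_\rho}|x|^\nu H .
$$

We use three known results.

\begin{itemize}
\item[(R1)] Away from the origin, a locally bounded weak solution of $-\dv(|x|^\nu V)=h$ with $h\in L^\infty_{\rm loc}$ is of class $C^1$ (see \cite{DB,To}).

\item[(R2)] If $u$ is a weak solution of $-\De_m u=f$ in an open set and $f\in L^\infty_{\rm loc}$, then $V\in W^{1,2}_{\rm loc}$ (see \cite{Lou,CM}).

\item[(R3)] There exists $\sigma\in(0,1)$ with the following property. If $u\ge0$ and $-\dv(|x|^\nu V)\ge0$ weakly in $\Om\setminus\{0\}$, and $A$ is an annulus with $\overline A\subset\Om\setminus\{0\}$, then $(\int_A u^\sigma)^{1/\sigma}\le C\operatorname{ess\,inf}_A u$, where $C=C(N,m,\nu,A,\Om)$. This is the weak Harnack inequality of \cite{Tr}, applied along a chain of balls.
\end{itemize}

By (R1) and (R3), a positive solution of \eqref{general} in $\Om$ is $C^1$ and everywhere positive in $\Om\setminus\{0\}$. In this set it satisfies
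\begin{equation}\label{def-f}
-\dv V=f,\qquad f=Kg(u)+\nu|x|^{-2}x\cdot V .
\end{equation}
Since $f$ is continuous there, (R2) gives $V\in W^{1,2}_{\rm loc}(\Om\setminus\{0\})$.

Our first lemma shows that the origin makes no contribution to the usual identities.

\begin{lemma}\label{lem-ident}
Let $u$ be a positive solution of \eqref{general} in $\Om$, and let $\overline{B_\rho}\subset\Om$. Then:
\begin{itemize}
\item[(a)] $E(\rho)<\infty$, and $u\ge\min_{\p B_\rho}u$ in $B_\rho\setminus\{0\}$.
\item[(b)] If $\eta\in C_0^\infty(\Om)$ is radial and constant near the origin, then
\begin{gather}
\int|x|^\nu\eta|\nabla u|^m=\int|x|^\nu\eta K u g(u)-\int|x|^\nu u\,V\cdot\nabla\eta, \label{nehari}\\
\int|x|^\nu\eta\Big((n+\al)KG(u)-\frac{n-m}{m}|\nabla u|^m\Big)=-\int|x|^\nu(x\cdot\nabla\eta)\,T_\omega . \label{pohozaev}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le\xi_\kappa\le1$ be a smooth radial function with $\xi_\kappa=0$ in $B_\kappa$, $\xi_\kappa=1$ outside $B_{2\kappa}$ and $|\nabla\xi_\kappa|\le C/\kappa$. Then
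\begin{equation}\label{capacity}
\int|x|^\nu|\nabla\xi_\kappa|^m\le C\kappa^{n-m}\to0\quad\hbox{as }\kappa\to0 .
\end{equation}
Take $0\le\eta\in C_0^\infty(\Om)$ equal to one in $B_\rho$, and put $\phi=\eta\xi_\kappa$. Testing \eqref{general} with $\phi^m u$ and using Young's inequality, we get
$$
\int|x|^\nu\phi^m|\nabla u|^m\le C\int|x|^\nu\big(u^m|\nabla\phi|^m+\phi^mKug(u)\big).
$$
The right-hand side stays bounded as $\kappa\to0$, because $u$ is locally bounded and $n+\al>0$. Hence $E(\rho)<\infty$. By \eqref{capacity} and H\"older's inequality it follows that $\int|x|^\nu|V||\nabla\xi_\kappa|\to0$. The test function $\eta\xi_\kappa u$, with $\eta$ as in (b), now gives \eqref{nehari} in the limit.

Next let $\ell=\min_{\p B_\rho}u$ and test with $\xi_\kappa(\ell-u)^+$, extended by zero outside $B_\rho$. In the limit we find $\int_{B_\rho\cap\{u<\ell\}}|x|^\nu|\nabla u|^m\le0$. Thus $(\ell-u)^+$ is constant in $B_\rho\setminus\{0\}$, and the constant is zero. This proves (a).

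It remains to prove \eqref{pohozaev}. For smooth $w$ we have, in the sense of distributions in $\Om\setminus\{0\}$,
$$
\p_j(V\cdot\nabla w)-\p_jV\cdot\nabla w=\dv(V\p_jw)+f\,\p_jw .
$$
By mollification this also holds for $w=u$. In that case \eqref{legendre} and the chain rule give $\p_jV\cdot\nabla u=\p_j(L^*(V))$, so the left-hand side is $\p_j(L(\nabla u))$. Therefore
$$
\int\Big(\sum_{i,j}V_i\,\p_iY_j\,\p_ju-L(\nabla u)\dv Y\Big)=\int f\,Y\cdot\nabla u
$$
for every smooth vector field $Y$ with compact support in $\Om\setminus\{0\}$. Suppose first that $\eta$ vanishes near the origin, and take $Y=\eta|x|^\nu x$. The left-hand side equals
$$
\int|x|^\nu\Big(-\frac{n-m}{m}\eta|\nabla u|^m+\nu\eta(V\cdot\omega)u_\omega+(x\cdot\nabla\eta)S_\omega\Big).
$$
Since $x\cdot\nabla K=\al K$ almost everywhere, an integration by parts shows that the right-hand side equals
$$
\int|x|^\nu\Big(\nu\eta(V\cdot\omega)u_\omega-\big((n+\al)\eta+x\cdot\nabla\eta\big)KG(u)\Big).
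$$
This is \eqref{pohozaev}. For general $\eta$ we apply it to $\eta\xi_\kappa$. As $|T_\omega|\le H$, the term containing $\nabla\xi_\kappa$ is $O(E(2\kappa))$ and tends to zero.
\end{proof}

We also need some bounds which only use that $u$ is a supersolution. Put
$$
A=\{1/2<|x|<3\},\qquad A'=\{3/4<|x|<2\}.
$$

\begin{lemma}\label{lem-bounds}
Let $u$ be a positive solution of \eqref{general} in $B_4$ with $\inf_A u=1$. Then, for every $k\ge1$,
$$
\int_A u^\sigma\le C,\qquad \int_{A'\cap\{u\le k\}}|\nabla u|^m\le Ck^m,\qquad G(k)\le Ck^{p+1}.
$$
\end{lemma}

\begin{proof}
The first bound is (R3). Fix $0\le\phi\in C_0^\infty(A)$ with $\phi=1$ in $A'$. The test function $\phi^mu^{1-m}$ gives
$$
\int|x|^\nu\phi^m\big((m-1)|\nabla\log u|^m+Kg(u)u^{1-m}\big)\le m\int|x|^\nu\phi^{m-1}|\nabla\log u|^{m-1}|\nabla\phi| .
$$
By Young's inequality,
$$
\int_{A'}|\nabla\log u|^m+\int_{A'}Kg(u)u^{1-m}\le C,
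$$
and the second bound follows.

By (H2) there is a ball $B\subset A'$ in which $K\ge c$. Since $u\ge1$ in $B$, (H3) gives $g(u)\ge\theta G(1)/u$ there. Thus $G(1)\int_Bu^{-m}\le C$. On the other hand, Jensen's inequality yields
$$
\frac1{|B|}\int_Bu^{-m}\ge\Big(\frac1{|B|}\int_Bu^\sigma\Big)^{-m/\sigma}\ge c .
$$
Hence $G(1)\le C$. The third bound follows because $G(s)/s^{p+1}$ is nonincreasing, again by (H3).
\end{proof}

\section{Proof of the main results}

We begin with the monotonicity formula, which requires no sign condition on the solution or on the right-hand side. Let $O\subset\R^N$ be open, $u\in C^1(O)$ and $e\in S^{N-1}$. If $r>0$ and the segment $[x-re,x+re]$ is contained in $O$, we denote by
$$
X=X(x,r)
$$
the first point of this segment, starting from $x-re$, at which $u$ attains its minimum over the segment. Observe that
\begin{equation}\label{endpoint}
u_e(X)\ne0\quad\Longrightarrow\quad X=x-r\sgn(u_e(X))\,e .
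\end{equation}

\begin{theorem}\label{th-monot}
Let $u\in C^1(O)$ be a weak solution of $-\De_mu=f$, where $f\in C(O)$, and let $V^\perp=V-(V\cdot e)e$. Then $u\circ X$ is locally Lipschitz, with
\begin{equation}\label{derivatives}
\p_r(u\circ X)=-|u_e|\circ X,\qquad e\cdot\nabla_x(u\circ X)=u_e\circ X\qquad\hbox{a.e.}
\end{equation}
Moreover, in the sense of distributions in $(x,r)$,
\begin{equation}\label{monot}
\p_r(S_e\circ X)\ \ge\ (f|u_e|)\circ X+\dv_x\big((|u_e|V^\perp)\circ X\big).
\end{equation}
\end{theorem}

\begin{proof}
After a rotation we may assume $e=e_1$. Write $x=(t,y)\in\R\times\R^{N-1}$ and $V=(V_1,V')$. We use the endpoints $a=t-r$ and $b=t+r$ as variables, so that $\p_t=\p_a+\p_b$ and $\p_r=\p_b-\p_a$. In the open set
$$
\mathcal O=\{(a,b,y):\ a<b,\ [a,b]\times\{y\}\subset O\}
$$
define
$$
M(a,b,y)=\min_{a\le s\le b}u(s,y),
$$
and let $\tau=\tau(a,b,y)$ be the least minimizer. Then $X=(\tau,y)$. The function $\tau$ is lower semicontinuous, hence measurable.

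\medskip
\noindent\emph{Step 1: the derivatives of $M$.}
Since $M(a,b,y)=\min_{0\le\lambda\le1}u((1-\lambda)a+\lambda b,y)$, the function $M$ is locally Lipschitz. At a point where $M$ is differentiable, choose $\lambda$ with $\tau=(1-\lambda)a+\lambda b$. The corresponding $C^1$ function touches $M$ from above at that point, so the two gradients agree. Taking \eqref{endpoint} into account, we obtain almost everywhere
\begin{equation}\label{grad-M}
M_a=(u_t(X))^+,\qquad M_b=-(u_t(X))^-,\qquad \nabla_yM=(\nabla_yu)(X),
\end{equation}
where $s^\pm=\max\{\pm s,0\}$. This proves \eqref{derivatives}. We now introduce the vector
$$
W=\big(|u_t(X)|,(\nabla_yu)(X)\big).
$$
It satisfies $L(W)=L(\nabla u)\circ X$ everywhere and $W=(M_a-M_b,\nabla_yM)$ almost everywhere.

\medskip
\noindent\emph{Step 2: moving the left endpoint.}
In this step and the next one, $V$, $\nabla u$ and $f$ are evaluated at $(a,y)$, and are regarded as functions in $\mathcal O$ which do not depend on $b$. We claim that
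\begin{equation}\label{left}
\p_a\big(L(W)\big)\ge\p_a(V\cdot W)-\p_aV\cdot W\quad\hbox{in }\mathcal D'(\mathcal O).
\end{equation}
Consider the function
$$
D=L(W)+L^*(V)-V\cdot W,
$$
which is nonnegative by \eqref{legendre}. By (R2) and \eqref{legendre} we have $\p_a(L^*(V))=\p_aV\cdot\nabla u$. Hence \eqref{left} is equivalent to
\begin{equation}\label{left-2}
\p_aD\ge\p_aV\cdot(\nabla u-W).
\end{equation}
By Fubini's theorem, it suffices to prove \eqref{left-2} in the variable $a$, for each fixed $(b,y)$ such that $V(\cdot,y)$ is locally absolutely continuous. The variable $a$ then ranges over an open interval $I$ with right endpoint $b$. Let
$$
Z=\{a\in I:\ u(a,y)=M(a,b,y)\},
$$
which is closed in $I$. If $a\in Z$, then $\tau=a$ and $u_t(a,y)\ge0$. Therefore
\begin{equation}\label{on-Z}
W=\nabla u\quad\hbox{and}\quad D=0\quad\hbox{on }Z .
\end{equation}

Let $(a_1,a_2)$ be a component of $I\setminus Z$ and let $a\in(a_1,a_2)$. The point $\tau$ minimizes $u(\cdot,y)$ on $[\tau,b]$, so it belongs to $Z\cup\{b\}$, and thus $\tau\ge a_2$. Since $a_2\in Z\cup\{b\}$ as well, we have $u(a_2,y)\le u(\tau,y)$. It follows that $\tau=a_2$. Consequently $W$ is constant in $(a_1,a_2)$. In this interval $D$ is therefore locally absolutely continuous, and \eqref{left-2} holds with equality. If $a_2<b$, the constant value of $W$ is $\nabla u(a_2,y)$, so that $D(a)\to0$ as $a\uparrow a_2$.

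Now let $0\le\phi\in C_0^\infty(I)$. In all cases $\phi D$ tends to zero at $a_2$, and so
$$
\int_{a_1}^{a_2}\Big(D\phi'+\phi\,\p_aV\cdot(\nabla u-W)\Big)da=-\lim_{a\downarrow a_1}\phi(a) D(a)\le0 .
$$
The integrand belongs to $L^1(I)$ and vanishes on $Z$, by \eqref{on-Z}. Summing over the components of $I\setminus Z$, we obtain \eqref{left-2}.

\medskip
\noindent\emph{Step 3: use of the equation.}
We have, in $\mathcal D'(\mathcal O)$,
\begin{equation}\label{commute}
\p_a(V\cdot W)-\p_aV\cdot W=(\p_a-\p_b)(V_1M_a)+\dv_y(V'M_a)+fM_a .
\end{equation}
Indeed, suppose that $M$ is replaced by a smooth function and $W$ by the corresponding vector $(M_a-M_b,\nabla_yM)$. Since $\p_aV_1+\dv_yV'=-f$ and $\p_bV=0$, both sides are then equal to $V_1(M_{aa}-M_{ab})+V'\cdot\nabla_yM_a$. The gradients of the mollifications of $M$ are locally uniformly bounded and converge almost everywhere, so we can pass to the limit.

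From \eqref{left} and \eqref{commute} we get a lower bound for $\p_a(L(W))$. Where $M_a\ne0$ we have $(a,y)=X$. Thus, by \eqref{grad-M}, this bound reads
\begin{equation}\label{ineq-a}
\p_a\big(L(\nabla u)\circ X\big)\ge(\p_a-\p_b)\big((V_1u_t^+)\circ X\big)+\dv_y\big((V'u_t^+)\circ X\big)+(fu_t^+)\circ X .
\end{equation}

\medskip
\noindent\emph{Step 4: the right endpoint.}
Apply \eqref{ineq-a} to $u(-t,y)$, which solves the equation with right-hand side $f(-t,y)$. This reflection replaces $(a,b)$ by $(-b,-a)$, leaves $\p_a-\p_b$ unchanged, and changes the signs of $u_t$ and $V_1$. It also selects the last minimizer instead of the first. This is immaterial, since by \eqref{grad-M} all the functions in \eqref{ineq-a} are determined almost everywhere by $\nabla M$ and by values at the endpoints. We obtain
$$
-\p_b\big(L(\nabla u)\circ X\big)\ge-(\p_a-\p_b)\big((V_1u_t^-)\circ X\big)+\dv_y\big((V'u_t^-)\circ X\big)+(fu_t^-)\circ X .
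$$
Adding this inequality to \eqref{ineq-a} and using $\p_a-\p_b=-\p_r$, we arrive at \eqref{monot}.
\end{proof}

We apply the formula to the right-hand side of the Pohozaev identity. The upper bound on $p$ in (H1) plays no role in the next lemma.

\begin{lemma}\label{lem-stress}
Let $u$ be as in Lemma \ref{lem-bounds}. Let $1\le\rho<\rho'\le2$ and $d=\rho'-\rho$, and let $\zeta\ge0$ be a smooth function supported in the shell $\{\rho\le|x|\le\rho+d/2\}$. Then, for $0<\delta\le d/8$,
$$
\int\zeta\,T_\omega\le C\|\zeta\|_{C^1}\big(\delta E(\rho')+\delta^{-q}\big),
$$
where $q>0$ depends only on $N,m,p$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $U=\{3/4<|x|<\rho'\}\subset A'$, and note that $\int_UH\le CE(\rho')$. Fix $e\in S^{N-1}$, $0<\ep\le d/8$, $k\ge1$, and a smooth function $\psi\ge0$ supported in the same shell as $\zeta$. Define
$$
\Sigma_e=\big\{z\in U:\ u>k\hbox{ on all of }[z,z+\ep e]\hbox{ or on all of }[z-\ep e,z]\big\}.
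$$
In the first two steps we prove that
\begin{equation}\label{one-direction}
\int\psi\,T_e\le C\ep\|\psi\|_{C^1}E(\rho')+C\|\psi\|_\infty\Big(\int_{\Sigma_e}H+k^m+k^{p+1}\Big).
\end{equation}

\medskip
\noindent\emph{Step 1: integration of the monotonicity formula.}
For $x\in\supp\psi$ and $0<r\le\ep$, the segment $[x-re,x+re]$ lies in $U$. If a Borel function $h\ge0$ vanishes on $\{u_e=0\}$, then \eqref{endpoint} gives $h(X)\le h(x-re)+h(x+re)$. Hence
\begin{equation}\label{sampling}
\int_{\supp\psi}h(X(x,r))\,dx\le2\int_Uh .
\end{equation}
Set
$$
\Phi(r)=\int\psi\,(S_e\circ X)\,dx,\qquad F(r)=\int\psi\,\big((Kg(u)|u_e|)\circ X\big)\,dx .
$$
We apply \eqref{monot} in $O=U$, with $f$ given by \eqref{def-f}. The divergence term and the term containing $\nu$ are estimated by \eqref{sampling} with $h=|V||u_e|\le|\nabla u|^m$. This yields
$$
\Phi'\ge F-C\|\psi\|_{C^1}E(\rho')\quad\hbox{in }\mathcal D'(0,\ep).
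$$
Since $S_e$ is continuous, $\Phi(r)\to\int\psi S_e$ as $r\to0$. Therefore, for almost every $r\in(0,\ep)$,
\begin{equation}\label{integrated}
\int\psi S_e+\int_0^rF\le\Phi(r)+C\ep\|\psi\|_{C^1}E(\rho').
\end{equation}

Let $\ep/2<r<\ep$. If $u_e(X)=0$, then $S_e(X)\le0$. Otherwise $X$ is an endpoint of a segment of length $2r>\ep$ on which $u\ge u(X)$, so that either $u(X)\le k$ or $X\in\Sigma_e$. As $S_e\le|\nabla u|^m$, we deduce from \eqref{sampling} and Lemma \ref{lem-bounds} that
$$
\Phi(r)\le C\|\psi\|_\infty\Big(\int_{\Sigma_e}|\nabla u|^m+k^m\Big).
$$
Letting $r\uparrow\ep$ through values for which \eqref{integrated} holds, we find
\begin{equation}\label{step1}
\int\psi S_e+\int_0^\ep F\le C\ep\|\psi\|_{C^1}E(\rho')+C\|\psi\|_\infty\Big(\int_{\Sigma_e}H+k^m\Big).
\end{equation}

\medskip
\noindent\emph{Step 2: the source term.}
Let $\Gamma(x,r)$ be the minimum of $G(u)$ on $[x-re,x+re]$. This function is Lipschitz for $x$ near $\supp\psi$ and $0\le r\le\ep$, and $\Gamma(\cdot,0)=G(u)$. Since $G$ is increasing, $\Gamma=G(u\circ X)$. Writing $\p_e=e\cdot\nabla_x$, we obtain from \eqref{derivatives}
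$$
\p_r\Gamma=-(g(u)|u_e|)\circ X,\qquad \p_e\Gamma=(g(u)u_e)\circ X\qquad\hbox{a.e.}
$$
By convexity, $K_1(x\pm re)\ge K_1(x)\pm r\,\p_eK_1(x)$ for almost every $x$. Together with \eqref{endpoint}, this gives
$$
(K_1g(u)|u_e|)\circ X\ge-K_1\,\p_r\Gamma-r\,\p_eK_1\,\p_e\Gamma .
$$
Moreover $K_0(X)\ge\exp(-C\ep)K_0(x)$. Hence, with $\varphi=\psi K_0$ and for almost every $r\in(0,\ep)$,
\begin{equation}\label{source}
\exp(C\ep)F(r)\ge-\int\psi K\,\p_r\Gamma-r\int\p_eK_1\,\p_e(\varphi\Gamma)+r\int\p_eK_1\,\Gamma\,\p_e\varphi .
\end{equation}
The second term on the right, including its sign, is nonnegative. Indeed, $\p_eK_1$ is nondecreasing along lines parallel to $e$, and $\varphi\Gamma$ is nonnegative, Lipschitz and compactly supported. For the third term, the convexity inequality above and $K_1\ge0$ give $r|\p_eK_1(x)|\le K_1(x+re)+K_1(x-re)$. Since $\Gamma(x,r)\le G(u(x\pm re))$, the absolute value of this term is at most
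$$
2\|\nabla\varphi\|_\infty\int_UK_1G(u)\le C\|\psi\|_{C^1}E(\rho').
$$
We integrate \eqref{source} in $r$ and use $1-C\ep\le\exp(-C\ep)\le1$ to obtain
$$
\int_0^\ep F\ge\int\psi KG(u)-\int\psi K\,\Gamma(\cdot,\ep)-C\ep\|\psi\|_{C^1}E(\rho').
$$
In $\supp\psi$ we have $\Gamma(\cdot,\ep)\le G(u)$, and also $\Gamma(\cdot,\ep)\le G(k)\le Ck^{p+1}$ outside $\Sigma_e$. Combining these facts with \eqref{step1}, we get \eqref{one-direction}.

\medskip
\noindent\emph{Step 3: averaging over directions.}
For $z\in U$, the ball of center $z$ and radius $\ep$ lies in $A$. Polar coordinates centered at $z$ and Lemma \ref{lem-bounds} show that
$$
\big|\{e\in S^{N-1}:z\in\Sigma_e\}\big|\le\frac{2N}{\ep^N}\,\big|A\cap\{u>k\}\big|\le C\ep^{-N}k^{-\sigma}.
$$
Therefore
\begin{equation}\label{exceptional}
\int_{S^{N-1}}\int_{\Sigma_e}H\,dz\,de\le C\ep^{-N}k^{-\sigma}E(\rho').
\end{equation}
Fix a smooth function $\chi\ge0$ which equals one in $[0,1/2]$ and zero in $[1,\infty)$, and put
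$$
\psi_e(x)=c_\delta\,\zeta(x)\,\chi\Big(\frac{|e-\omega|}{\delta}\Big),\qquad \omega=\frac{x}{|x|}.
$$
Here $c_\delta\le C\delta^{1-N}$ is the constant, independent of $x$, for which $\int_{S^{N-1}}\psi_e\,de=\zeta$. Then
$$
\|\psi_e\|_\infty\le C\delta^{1-N}\|\zeta\|_{C^1},\qquad \|\psi_e\|_{C^1}\le C\delta^{-N}\|\zeta\|_{C^1}.
$$
On the support of $\psi_e$ we have $|T_e-T_\omega|\le2\delta|\nabla u|^m$. We take $\psi=\psi_e$ in \eqref{one-direction}, integrate in $e$ and use \eqref{exceptional}. The result is
$$
\int\zeta\,T_\omega\le C\|\zeta\|_{C^1}\Big(\big(\delta+\ep\delta^{-N}+\delta^{1-N}\ep^{-N}k^{-\sigma}\big)E(\rho')+\delta^{1-N}(k^m+k^{p+1})\Big).
$$
The lemma follows with the choice $\ep=\delta^{N+1}$, $k=\delta^{-N(N+2)/\sigma}$.
\end{proof}

We can now prove the theorems stated in the Introduction, starting with the local one.

\begin{proof}[Proof of Theorem \ref{th-energy}]
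By Lemma \ref{lem-ident}(a), $\mu=\min_{\p B_{3R}}u>0$. The function $\tilde u(x)=u(Rx)/\mu$ thus satisfies $\inf_A\tilde u=1$. It solves \eqref{general} in $B_4$, with $g$ and $G$ replaced by
$$
\tilde g(s)=R^{m+\al}\mu^{1-m}g(\mu s),\qquad \tilde G(s)=R^{m+\al}\mu^{-m}G(\mu s).
$$
These functions satisfy (H3) with the same $\theta$ and $p$. The energy of $\tilde u$ in $B_1$ is $R^{m-n}\mu^{-m}E(R)$. Hence we may assume $R=\mu=1$. Then $G(1)\le C$ by Lemma \ref{lem-bounds}, and it remains to prove that $E(1)\le C$.

Let $1\le\rho<\rho'\le2$, $d=\rho'-\rho$ and $U=\{3/4<|x|<\rho'\}$. Choose a smooth, radially nonincreasing function $\eta$ with $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_{\rho+d/2}$, $|\nabla\eta|\le Cd^{-1}$ and $|D^2\eta|\le Cd^{-2}$. The function $\zeta=-|x|^\nu x\cdot\nabla\eta$ is admissible in Lemma \ref{lem-stress}, and $\|\zeta\|_{C^1}\le Cd^{-2}$. Put
$$
P=\int|x|^\nu\eta|\nabla u|^m,\qquad Q=\int|x|^\nu\eta KG(u),\qquad J=\int|x|^\nu u|V||\nabla\eta| .
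$$
From \eqref{nehari} and (H3) we have $P\le(p+1)Q+J$. Inserting this in \eqref{pohozaev}, we obtain
$$
\gamma Q\le\int\zeta\,T_\omega+\frac{n-m}{m}J,\qquad \gamma:=n+\al-\frac{n-m}{m}(p+1).
$$
The upper bound on $p$ in (H1) says precisely that $\gamma>0$. Since $E(\rho)\le P+Q\le(p+2)Q+J$, Lemma \ref{lem-stress} gives
\begin{equation}\label{almost}
E(\rho)\le Cd^{-2}\big(\delta E(\rho')+\delta^{-q}\big)+CJ,\qquad 0<\delta\le d/8 .
\end{equation}

To estimate $J$, let $\bar m=mN/(N-1)$ and define $\lambda\in(0,1)$ by $\frac1m=\frac\lambda\sigma+\frac{1-\lambda}{\bar m}$. The embedding $W^{1,m}(U)\subset L^{\bar m}(U)$ holds with a constant independent of $\rho'\in[1,2]$. By H\"older's inequality and Lemma \ref{lem-bounds}, with all norms taken in $U$,
$$
\|u\|_m\le C\|u\|_{\bar m}^{1-\lambda}\le C\big(\|u\|_m^{1-\lambda}+\|\nabla u\|_m^{1-\lambda}\big).
$$
It follows that $\|u\|_m\le C(1+\|\nabla u\|_m^{1-\lambda})$, and so
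$$
J\le Cd^{-1}\|u\|_m\|\nabla u\|_m^{m-1}\le Cd^{-1}\big(1+E(\rho')\big)^{1-\lambda/m}.
$$
We choose $\delta=cd^2$ in \eqref{almost}, with $c$ small, and apply Young's inequality to the last term. For some $q'>0$ depending only on the data, we arrive at
$$
E(\rho)\le\frac12E(\rho')+C(\rho'-\rho)^{-q'},\qquad 1\le\rho<\rho'\le2 .
$$
Iteration along the radii $\rho_j=2-\frac1{j+1}$ gives, for every integer $l\ge1$,
$$
E(1)\le2^{-l}E(2)+C\sum_{j=0}^\infty2^{-j}(j+2)^{2q'} .
$$
Since $E(2)<\infty$ by Lemma \ref{lem-ident}, we conclude by letting $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-general}]
Condition (H3) is preserved when $p$ increases, and $\frac{m(n+\al)}{n-m}>m$. We may therefore assume $p>m-1$. Then (H1) gives
$$
\beta:=\frac{m+\al}{p+1-m}>\frac{n-m}{m}.
$$
Suppose that $u$ is a positive solution in $\R^N$, and let $\mu(R)=\operatorname{ess\,inf}_{B_{3R}}u$. For $R\ge1$ we have $0<\mu(R)\le\mu(1)$. Since $G(s)/s^{p+1}$ is nonincreasing, it follows that $G(\mu(R))\ge c_u\,\mu(R)^{p+1}$. Here and below, $c_u$ and $C_u$ are positive constants which may depend on $u$ and $g$, but not on $R$.

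The second estimate in Theorem \ref{th-energy} now yields $\mu(R)\le C_uR^{-\beta}$. The first one then shows that
$$
E(R)\le C_uR^{n-m-m\beta}\to0\quad\hbox{as }R\to\infty .
$$
This is impossible, because $E$ is positive and nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Nonexistence for $0<p<p_S$ is the case $\nu=0$, $K=K_0=|x|^\al$, $g(s)=s^p$ of Theorem \ref{th-general}.

Existence for $p\ge p_S$ follows from a classical shooting argument. We recall it for any $n>m$ and $p+1\ge\frac{m(n+\al)}{n-m}$, which also shows the optimality of (H1). Since $\al>-m$, the function $s^{(1+\al)/(m-1)}$ is integrable at zero. The contraction principle in $C([0,r_0];[1/2,1])$, with $r_0$ small, therefore provides a solution of
$$
u(r)=1-\int_0^r\Big(s^{1-n}\int_0^st^{n-1+\al}u(t)^p\,dt\Big)^{\frac1{m-1}}ds .
$$
It satisfies $u'<0$ and $(r^{n-1}|u'|^{m-1})'=r^{n-1+\al}u^p$ for $r>0$, and it can be continued as long as it remains positive. The function
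$$
\mathcal P(r)=r^n\Big(\frac{m-1}{m}|u'|^m+\frac{r^\al u^{p+1}}{p+1}\Big)-\frac{n-m}{m}r^{n-1}u|u'|^{m-1}
$$
tends to zero as $r\to0$, and
$$
\mathcal P'(r)=\Big(\frac{n+\al}{p+1}-\frac{n-m}{m}\Big)r^{n-1+\al}u^{p+1}\le0 .
$$
At a first zero of $u$ we would have $u'<0$ and hence $\mathcal P>0$, a contradiction. Thus $u(|x|)$ is a bounded positive solution in $\R^N$.
\end{proof}

\end{document}
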